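\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ee}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\dint}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}

\title{Optimal Rates for Approximating Operanoids by Operatopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $m$-operanoid in $\RR^d$ can be approximated within a factor $1\pm\ee$ by an $m$-operatope with at most $Cd\,\ee^{-2(d-1)/(d+2)}$ summands, where $C$ is an absolute constant. The bound holds for Minkowski sums of arbitrary symmetric convex bodies. It improves the approximation theorem of O'Reilly and Chandrasekaran as well as the recent bound $O(d/\ee^2)$ for Minkowski sums. For each fixed $m$ we prove matching lower bounds, without logarithmic losses and against arbitrary approximating operatopes, in two regimes: when $d$ is fixed, and when $d$ is at least a fixed positive power of $1/\ee$. The dependence on $d$ in the upper bound and the second lower bound are new even for zonoids.
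\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{$m$-operatope} with $N$ summands is a set $K_1+\dots+K_N$ in which every $K_j$ is an affine image of the operator norm ball of $m\times m$ Hermitian matrices. Hausdorff limits of these sets are \emph{$m$-operanoids}. O'Reilly and Chandrasekaran \cite{OC} introduced both classes as matrix analogs of zonotopes and zonoids, which form the case $m=1$. They showed that the centered operanoids are the bodies with support function $\EE\|\sum_i u_iA_i\|_1$, where the $A_i$ are random Hermitian matrices and $\|\cdot\|_1$ is the trace norm.

Evaluating the support function of an operatope takes one eigenvalue computation per summand, so one would like to know how many summands are needed to approximate a given operanoid. Random sampling gives an error of order $N^{-1/2}$ when the $A_i$ are bounded \cite[Theorem 8]{OC}. For zonoids in a fixed dimension the optimal rate is known to be faster, but the proofs use the combinatorics of hyperplane arrangements, which is not available when the summands are curved.

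\subsection{Our Contributions}

For $m\ge1$, $d\ge2$ and $0<\ee\le\frac12$, let $\cN(m,d,\ee)$ be the least $N$ such that every origin-symmetric $m$-operanoid $Z\subset\RR^d$ admits an $m$-operatope $Z'$ with $N$ summands and
\[(1-\ee)Z\subseteq Z'\subseteq(1+\ee)Z.\]
Our main result, Theorem~\ref{t:upper} in Section~\ref{sec:upper}, is that
\begin{equation}\label{eq:main}
\cN(m,d,\ee)\le C\,d\,\ee^{-\frac{2(d-1)}{d+2}}
\end{equation}
for an absolute constant $C$. The proof applies to summands that are arbitrary symmetric convex bodies. In terms of the Hausdorff metric, an operanoid $Z$ of circumradius $\varrho$ has approximants $Z_N$ with $N$ summands and
\[d_H(Z,Z_N)\le C\varrho\sqrt d\;N^{-\frac12-\frac{3}{2(d-1)}}.\]
No boundedness of the random matrices is required. If $\|A_i\|_1\le mL$ almost surely, then $\varrho\le mL\sqrt d$, and we improve the error $CmLd\,N^{-1/2}$ of \cite[Theorem 8]{OC} by the factor $N^{-3/(2(d-1))}$.\footnote{The hypothesis in \cite{OC} is stated as a bound $L$ on the entries, and the proof uses it in the form $\|A_i\|_1\le mL$. An entrywise bound only gives $\|A_i\|_1\le m^{3/2}L$, and under that hypothesis both arguments yield $m^{3/2}$ in place of $m$.}

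In Section~\ref{sec:fixed} we show that \eqref{eq:main} is optimal for all fixed $m$ and $d$. Theorem~\ref{t:fixed} gives
\begin{equation}\label{eq:lower1}
\cN(m,d,\ee)\ge c(m,d)\,\ee^{-\frac{2(d-1)}{d+2}}.
\end{equation}
The hard examples are zonotopes, and they remain hard when the summands may be chosen from any fixed semialgebraic family of symmetric convex bodies.

Section~\ref{sec:high} shows that \eqref{eq:main} is also optimal in high dimension. For every $\gamma>0$, Theorem~\ref{t:high} gives
\begin{equation}\label{eq:lower2}
\cN(m,d,\ee)\ge c(m,\gamma)\,d\,\ee^{-2}\qquad\text{whenever } d\ge\ee^{-\gamma}.
\end{equation}
We do not determine the exact order in the remaining range, where $d\to\infty$ and $d=\ee^{-o(1)}$; see Section~\ref{sec:discussion}.

\subsection{Related Work}

For zonoids in a fixed dimension, Bourgain, Lindenstrauss and Milman \cite{BLM} proved the case $m=1$ of \eqref{eq:lower1}. The matching upper bound, with a constant depending on $d$, is due to Matou\v{s}ek \cite{Mat} for $d\ge5$ and to Siegel \cite{Sie} for $d=3,4$. Li \cite{LiConst} obtained the analog for subspaces of $L^p$.

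In high dimension, Talagrand's bound $O(\ee^{-2}d\log d)$ for zonoids \cite{Tal} was recently improved to $O(d/\ee^2)$ by Reis and Rothvoss \cite{RR}. For sums of arbitrary symmetric convex bodies, Jambulapati, Lee, Liu and Sidford \cite{JLLS} obtained $d/\ee^2$ up to logarithmic factors, and Basu, Brakensiek, Chen, Putterman, Reis and Zhang \cite{BBC} obtained $O(d/\ee^2)$. The latter is the best previous bound for operanoids that we know of. We improve it by the factor $\ee^{6/(d+2)}$, and we use it in the range $\ee\ge e^{-Cd}$ where this factor is of constant order.

A lower bound of order $d/\ee^2$ was known for $d\ge\ee^{-2}$ if a zonotope must be approximated by reweighting its own segments \cite{AKW}. For arbitrary approximating zonotopes, Li \cite{LiLower} proved the bound $d\ee^{-2}/\mathrm{polylog}(d/\ee)$ when $d\ge C\log(1/\ee)$. The estimate \eqref{eq:lower2} removes the logarithms for $d\ge\ee^{-\gamma}$.

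Several of our tools come from earlier work. Discarding summands by repeated partial coloring is the scheme of \cite{Mat,Sie,RR}. Our replacement for hyperplane arrangements is a packing argument modeled on Macbeath regions. It uses Mahler volumes of caps, as do Arya, da Fonseca and Mount \cite{AFM}, and the sum of a boundary point and its normal, as does Dudley \cite{Dud}. The count in Section~\ref{sec:count} applies Maurey's sampling argument at several scales, as in entropy estimates for convex hulls \cite{BP}. The test vectors in Section~\ref{sec:high} add a linear image of one group of coordinates to another, and a similar device appears in the hard instances of \cite{LiLower}.

\subsection{Notation and Terminology}

Convex bodies may have empty interior, and \emph{symmetric} means symmetric about the origin. The support functions $h_K$ of symmetric bodies are exactly the seminorms. Replacing an operatope $Z'$ by its centered translate $\frac12(Z'-Z')$ does not worsen its approximation of a symmetric body, so we take all summands to be symmetric. We write $B^d$ for the Euclidean unit ball, $K^\circ$ for the polar of $K$, and
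\[\beta:=\frac{d+2}{2(d-1)}=\frac12+\frac3{2(d-1)}.\]
A $\rho$-net of a set is a subset that comes within distance $\rho$ of each of its points. The letters $c,C$ denote positive constants that may change from line to line, and each section specifies what they may depend on.

\section{Approximation of Minkowski Sums}\label{sec:upper}

In this section we prove \eqref{eq:main}, and all constants are absolute. Section~\ref{sec:tools} lists the results we use. Section~\ref{sec:linear} approximates the vector of support functions of the summands by few linear maps, and Section~\ref{sec:coloring} uses these maps to discard summands.

\begin{theorem}\label{t:upper}
Let $d\ge2$ and $0<\ee\le\frac12$, and let $Z=K_1+\dots+K_M$ be a sum of symmetric convex bodies in $\RR^d$. There are weights $\lambda_i\ge0$, at most $Cd\,\ee^{-2(d-1)/(d+2)}$ of them nonzero, such that
\[(1-\ee)Z\subseteq\sum_i\lambda_iK_i\subseteq(1+\ee)Z.\]
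Consequently, \eqref{eq:main} holds for every $m$.
\end{theorem}

\subsection{Preliminaries}\label{sec:tools}

\begin{itemize}
\item[(T1)] \emph{Milman's position} \cite[Chapter 8]{AGM}. A symmetric body $B\subset\RR^d$ with interior has a linear image for which $\vol B=\vol B^d$ and each of $B$ and $B^\circ$ is covered by $C^d$ translates of $B^d$.
\item[(T2)] \emph{The Bourgain--Milman and Rogers--Shephard inequalities} \cite{AGM}. Every convex body $D$ with interior satisfies $\vol(D)\vol((D-D)^\circ)\ge c^d\vol(B^d)^2$.
\item[(T3)] Symmetric convex bodies satisfy $\vol(A\cap S)\vol(A+S)\ge\vol(A)\vol(S)$. Indeed, $x\mapsto\vol(A\cap(S+x))$ has integral $\vol(A)\vol(S)$, and it is largest at $x=0$ by the Brunn--Minkowski inequality.
\item[(T4)] \emph{The dilation inequality} \cite{LS,Gue}. If $X$ is uniform on a convex body and $A$ is closed, convex and symmetric, then $\PP(X\notin3A)\le\PP(X\notin A)^2$.
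\item[(T5)] \emph{Partial coloring} \cite{LM}. Let $a_k\in\RR^n$ and $c_k\ge0$ be countable families with $\sum_ke^{-c_k^2/16}\le n/16$. Then some $x\in[-1,1]^n$ has at least $n/2$ coordinates equal to $\pm1$ and satisfies $|\langle x,a_k\rangle|\le c_k\|a_k\|_2$ for all $k$. (This form follows from the finite, approximate form in \cite{LM} by compactness.)
\item[(T6)] \emph{Linear-size sparsifiers} \cite{BBC}. The first assertion of Theorem~\ref{t:upper} holds with $Cd/\ee^2$ nonzero weights.
\end{itemize}

We use (T4) as follows. Let $f\ge0$ be even and convex, and put $p(t)=\PP(f(X)>t)$. Since $tp(t)\le\int_0^tp$, we have
\begin{equation}\label{eq:moment}
\EE\big[f(X/3)^2\big]\le\int_0^\infty2t\,p(t)^2\dint t\le\Big(\int_0^\infty p(t)\dint t\Big)^2=\big(\EE f(X)\big)^2.
\end{equation}

\subsection{Piecewise Linear Approximation}\label{sec:linear}

Let $h_1,\dots,h_M$ be nonzero seminorms on $\RR^d$ whose sum $h=h_Z$ is a norm, with unit ball $B=Z^\circ$. Put $H(u)=(h_1(u),\dots,h_M(u))$. Positive weights $\tau_i$ define a norm on $\RR^M$ by $\|a\|_\tau^2=\sum_ia_i^2/\tau_i$.

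The exponent $\frac32$ in the next result has the following source. On a suitable region of size $\delta$, the summands deviate from their tangent planes by $\delta^2$ in total, while the $i$th summand typically deviates by at most $\delta\tau_i$. A fixed point argument lets us multiply these two estimates without losing a factor that depends on $d$.

\begin{proposition}\label{p:linear}
There are weights $\tau_i>0$ with $\sum_i\tau_i\le1$ such that the following holds for every $\delta\in(0,1]$. There is a collection of at most $(C_0/\delta)^{d-1}$ linear maps $L:\RR^d\to\RR^M$ such that each $u\in\partial B$ satisfies $\|H(u)-Lu\|_\tau\le6\delta^{3/2}$ for one of them.
\end{proposition}

\begin{proof}
Choose coordinates as in (T1), and put $\omega=\vol B^d$ and $Q=B\cap B^d$. By (T1) and (T3),
\[\vol(3B+Z+B^d)\le C^d\omega,\qquad\vol Q\ge c^d\omega.\]
Let $\tau_i$ be the average of $h_i$ over $Q$. Then $\tau_i>0$ and $\sum_i\tau_i\le1$. Define
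\[g_i(u,v)=h_i(u+v)+h_i(u-v)-2h_i(u),\qquad g=(g_1,\dots,g_M).\]
Each $g_i$ is even and convex in $v$, and $0\le g_i(u,v)\le2h_i(v)$.

\emph{Step 1: caps.} For $u\in\partial B$, set
\[C_u=\{z\in Z:\langle z,u\rangle\ge1-\delta^2\},\qquad D_u=C_u+\delta B^d,\qquad A_u=\delta^2(D_u-D_u)^\circ\subseteq\delta B^d.\]
Let $v\in A_u$, so that $|\langle z-z',v\rangle|\le\delta^2$ for $z,z'\in C_u$. Choose $z_0\in Z$ with $\langle z_0,u\rangle=1$. If $z\in Z\setminus C_u$, the point $z'\in[z_0,z]$ with $\langle z',u\rangle=1-\delta^2$ satisfies $\langle z'-z_0,u\pm v\rangle\le0$, and hence $\langle z-z_0,u\pm v\rangle\le0$. The maxima defining $h(u\pm v)$ are therefore attained at points $z_\pm\in C_u$. This gives
\begin{equation}\label{eq:cap}
\sum_ig_i(u,v)\le\langle z_+-z_-,v\rangle\le\delta^2\qquad(v\in A_u).
\end{equation}

\emph{Step 2: a large set with small second differences.} We claim that
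\[W_u=\{v\in A_u\cap\delta Q:\|g(u,v)\|_\tau^2\le8\delta^3\}\]
has volume at least $c^d\vol A_u$. For $\kappa$ in the simplex $\{\kappa\in\RR_{\ge0}^M:\sum_i\kappa_i\le1\}$, let
\[S_\kappa=\Big\{v\in\delta Q:\sum_i\kappa_ih_i(v)/\tau_i\le2\delta\Big\}.\]
Markov's inequality gives $\vol S_\kappa\ge\frac12\vol(\delta Q)$. As $A_u+S_\kappa\subseteq2\delta B^d$, (T3) gives $\vol(A_u\cap S_\kappa)\ge c^d\vol A_u$.

Let $X_\kappa$ be uniform on $A_u\cap S_\kappa$. By \eqref{eq:cap}, the map $\kappa\mapsto\delta^{-2}\EE g(u,X_\kappa)$ sends the simplex to itself. It is continuous, because the indicator of $S_{\kappa'}$ converges almost everywhere to that of $S_\kappa$ as $\kappa'\to\kappa$. By Brouwer's theorem it has a fixed point $\kappa$. For this $\kappa$, \eqref{eq:moment} yields
\[\EE\|g(u,X_\kappa/3)\|_\tau^2\le\sum_i\frac{(\EE g_i(u,X_\kappa))^2}{\tau_i}\le2\delta^2\,\EE\sum_i\frac{\kappa_ih_i(X_\kappa)}{\tau_i}\le4\delta^3.\]
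Thus $X_\kappa/3\in W_u$ with probability at least $\frac12$, which proves the claim. Combining it with (T2), we obtain
\begin{equation}\label{eq:mahler}
\vol(W_u)\vol(D_u)\ge c^d\delta^{2d}\omega^2.
\end{equation}

\emph{Step 3: packing.} Let $U\subset\partial B$ be such that the sets $u+\frac12W_u$, $u\in U$, are pairwise disjoint. Consider the subsets
\[t\big(u+\tfrac12W_u\big)\times D_u,\qquad u\in U,\quad t\in\{1,1+3\delta,1+6\delta,\dots\}\cap[1,2],\]
of $\RR^{2d}$. There are at least $|U|/(3\delta)$ of them. They are pairwise disjoint, since $|h-t|\le\delta$ on the first factor. For $z\in C_u$ and $v\in A_u$, the two nonnegative numbers $h(u\pm v)-\langle z,u\pm v\rangle$ have sum at most $3\delta^2$ by \eqref{eq:cap}. Hence all these subsets lie in
\[\Omega=\{(p,z+w):p\in3B,\ z\in Z,\ w\in\delta B^d,\ h(p)-\langle z,p\rangle\le6\delta^2\}.\]

Take two points of $\Omega$ with $p+z+w=p'+z'+w'$. From $\langle z',p\rangle\le h(p)$ and $\langle z,p'\rangle\le h(p')$ we get $\langle p-p',z-z'\rangle\ge-12\delta^2$. It follows that $\|p-p'\|_2^2\le12\delta^2+2\delta\|p-p'\|_2$, so $\|p-p'\|_2\le5\delta$. Using the volume-preserving map $(p,x)\mapsto(p,p+x)$ and Fubini's theorem, we find
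\[\vol\Omega\le(5\delta)^d\omega\,\vol(3B+Z+B^d)\le(C\delta)^d\omega^2.\]
Comparison with \eqref{eq:mahler} gives $|U|\le C^d\delta^{1-d}\le(C_0/\delta)^{d-1}$.

\emph{Step 4: the linear maps.} Take $U$ maximal. For $u\in U$, choose linear forms $\ell_i\le h_i$ with $\ell_i(u)=h_i(u)$, and put $L_u=(\ell_1,\dots,\ell_M)$. Given $u'\in\partial B$, maximality provides $u\in U$, $v\in W_u$ and $v'\in W_{u'}$ with $u+\frac12v=u'+\frac12v'=:p$.

The function $f=h_i-\ell_i$ is convex and nonnegative, vanishes at $u$, and has the same second differences as $h_i$. Therefore
\[2f(p)\le f(u+v)\le g_i(u,v),\qquad f(u'-v')\le2f(u')+g_i(u',v').\]
Since $3u'=2p+(u'-v')$, we also have $3f(u')\le2f(p)+f(u'-v')$. Hence $0\le f(u')\le g_i(u,v)+g_i(u',v')$ for every $i$, and $\|H(u')-L_uu'\|_\tau\le2\sqrt8\,\delta^{3/2}\le6\delta^{3/2}$.
\end{proof}

\subsection{Discarding Summands}\label{sec:coloring}

We keep the notation of Section~\ref{sec:linear}, assume $C_0\ge1$, and put $C_1=6400C_0$.

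\begin{lemma}\label{l:coloring}
If $M\ge C_1^d$, there is $x\in[-1,1]^M$ with at least $M/8$ coordinates equal to $-1$ such that $|\sum_ix_ih_i|\le C\sqrt d\,M^{-\beta}h$ on $\RR^d$.
\end{lemma}

\begin{proof}
Let $\delta_0=C_1M^{-1/(d-1)}\le1$, and for $j\ge0$ put $\delta_j=2^{-j}\delta_0$ and $\gamma_j=2^{-j-1}$. Each map $L$ given by Proposition~\ref{p:linear} at scale $\delta_j$ defines a compact cell $\{u\in\partial B:\|H(u)-Lu\|_\tau\le6\delta_j^{3/2}\}$.

For a nonempty cell, let $K$ be its absolutely convex hull. In the norm on $\operatorname{span}K$ with unit ball $K$, the cell has a $\gamma_j$-net $P$ of size at most $(1+2/\gamma_j)^d$. Then $K\subseteq\operatorname{absconv}P+\gamma_jK$, so $(1-\gamma_j)K\subseteq\operatorname{absconv}P$. The union $P_j$ of these nets satisfies
\[|P_j|\le(C_0/\delta_j)^{d-1}2^{(j+3)d}\le4^{jd}M/100.\]
Every $u\in\partial B$ can be written as $\sum_p\lambda_pp$, where the points $p\in P_j$ lie in one cell together with $u$ and $\sum_p|\lambda_p|\le(1-\gamma_j)^{-1}\le2$. By the linearity of $L$,
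\begin{equation}\label{eq:chain}
H(u)=\sum_p\lambda_pH(p)+r_j(u),\qquad\|r_j(u)\|_\tau\le18\delta_j^{3/2}.
\end{equation}

The set $I=\{i:\tau_i\le2/M\}$ has at least $M/2$ elements, and $\|a|_I\|_2\le\sqrt{2/M}\,\|a\|_\tau$ for $a\in\RR^M$. We apply (T5) in $\RR^I$ to the restrictions of the following vectors:
\begin{itemize}
\item $H(p)$ for $p\in P_0$, with threshold $0$;
\item $r_j(p)$ for $j\ge0$ and $p\in P_{j+1}$, with threshold $8\sqrt{d(j+1)}$.
\end{itemize}
The hypothesis holds because $\sum_{j\ge0}|P_j|e^{-4dj}\le M/50\le|I|/16$. Extend the resulting $x$ by zero. After changing its sign if necessary, at least $M/8$ of its coordinates equal $-1$.

The numbers $b_j=\max_{p\in P_j}|\langle x,H(p)\rangle|$ satisfy $b_0=0$ and, by \eqref{eq:chain},
\[b_{j+1}\le(1-\gamma_j)^{-1}b_j+C\sqrt{d(j+1)/M}\;\delta_j^{3/2}.\]
As $\prod_j(1-\gamma_j)^{-1}<\infty$, we get $\sup_jb_j\le C\sqrt{d/M}\,\delta_0^{3/2}\le C\sqrt d\,M^{-\beta}$. Letting $j\to\infty$ in \eqref{eq:chain} gives $|\langle x,H(u)\rangle|\le2\sup_jb_j$ for all $u\in\partial B$.
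\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
The claimed bound increases with $d$, and one summand suffices if $\dim Z\le1$. We may therefore assume that $Z$ has interior and that no $K_i$ is $\{0\}$. Let $N=\lceil Ad\,\ee^{-1/\beta}\rceil$ for a large absolute constant $A$.

Suppose first that $N<C_1^d$. Since $\beta\le2$, we have $\ee^{-1}\le C_1^{2d}$. Hence $\ee^{-2}=\ee^{-1/\beta}\ee^{-6/(d+2)}\le C_1^{12}\ee^{-1/\beta}$, and (T6) gives the result.

Now suppose that $N\ge C_1^d$. While more than $N$ summands remain, apply Lemma~\ref{l:coloring} and multiply the $i$th summand by $1+x_i$. Each round removes at least one eighth of the summands. As $\beta\ge\frac12$, the relative errors of all rounds add up to at most $C\sqrt d\,N^{-\beta}\le CA^{-1/2}\ee\le\ee/2$. The final body thus lies between $(1-\ee/2)Z$ and $e^{\ee/2}Z\subseteq(1+\ee)Z$.

Finally, let $Z$ be a symmetric $m$-operanoid. Centering a sequence of operatopes that converges to $Z$ and projecting it onto $\operatorname{span}Z$, we find an $m$-operatope between $(1-\ee/3)Z$ and $(1+\ee/3)Z$. Applying the first assertion to it with accuracy $\ee/3$ proves \eqref{eq:main}.
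\end{proof}

\section{Optimality in Fixed Dimension}\label{sec:fixed}

In this section we prove \eqref{eq:lower1}. Counting parameters would lose a logarithm, since describing a summand to the required accuracy takes on the order of $\log N$ bits. To avoid this loss, Section~\ref{sec:lattice} introduces zonotopes generated by lattice vectors. Section~\ref{sec:rigid} shows that the summands of a good approximant must essentially respect the lattice, and Section~\ref{sec:count} counts the approximants that do.

\begin{definition}
A family $\mathcal F=\{K_a:a\in\RR^q\}$ of symmetric convex bodies in $\RR^d$ is \emph{semialgebraic} if the function $(a,u)\mapsto h_{K_a}(u)$ is semialgebraic.
\end{definition}

For fixed $m$ and $d$, the linear images of the operator norm ball form such a family.

\begin{theorem}\label{t:fixed}
Let $\mathcal F$ be a semialgebraic family in $\RR^d$, $d\ge2$. There is $c>0$ such that for every $N\ge1$ some symmetric zonotope $Z\subseteq B^d$ satisfies
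\[d_H(Z,K_1+\dots+K_N)\ge c\,N^{-\frac12-\frac3{2(d-1)}}\qquad\text{for all }K_1,\dots,K_N\in\mathcal F.\]
In particular, \eqref{eq:lower1} holds.
\end{theorem}

\subsection{Semialgebraic Functions and the Planar Case}

Constants in this section depend only on $\mathcal F$. We call a set or function \emph{tame} if it is semialgebraic and the number and degrees of the polynomials describing it are bounded by such a constant. The coefficients are unrestricted. We use four standard facts.

\begin{itemize}
\item[(S1)] Tameness is preserved by first-order definitions of bounded length. For fixed $r$, a tame function is $C^r$ off a closed tame set of lower dimension. A tame function of one variable is piecewise continuous and monotone, with $O(1)$ pieces \cite{vdD}.
\item[(S2)] For $0<\eta\le1$, the $\eta$-neighborhood of the boundary of a tame subset of a unit cube has volume $O(\eta)$ \cite{Won}.
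\item[(S3)] For $0<\rho\le1$, a class of tame functions from a unit cube to $[-1,1]$ has a $\rho$-net in $L^2$ of size $(2/\rho)^C$. This holds because the subgraphs have bounded VC dimension; see \cite[Chapter 5]{vdD} and \cite[Theorem 2.6.7]{VW}.
\item[(S4)] If $f$ is tame on a unit cube, then after removing $O(1)$ points from $\RR$, the law of $f$ has a monotone density on each remaining interval. Indeed, $\vol\{f\le t\}$ is definable in $\RR_{\mathrm{an},\exp}$ as a function of $t$ and the coefficients \cite{CLR}, and this structure is o-minimal \cite{DM}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:fixed} for $d=2$]
Let $R=\lceil CN\rceil$ with $C$ large, and let $h_Z(v,y)=\frac1{2R}\sum_{k=1}^R|y-kv/R|$. By (S1), each function $y\mapsto h_{K_j}(1,y)$ has a continuous monotone second derivative on the intervals between $O(1)$ breakpoints. For some $k\in\{1,\dots,R\}$, the interval $[\frac{k-1}R,\frac{k+1}R]$ contains no breakpoint of any summand.

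Consider the second differences with step $a=\frac1{2R}$ at the points $\frac kR-a$, $\frac kR$ and $\frac kR+a$. For each summand these three numbers are nonnegative and monotone, so the middle one is at most the sum of the other two. The same inequality then holds for $K_1+\dots+K_N$. For $Z$ the three numbers are $0$, $\frac1{2R^2}$ and $0$. Hence the Hausdorff distance is at least $cR^{-2}$.
\end{proof}

\subsection{Lattice Zonotopes}\label{sec:lattice}

From now on $n=d-1\ge2$. Let $\theta\in(0,1]$ be a small constant to be chosen later; the constants $C$ do not depend on it. For a large integer $R$, put
\[\Lambda=\{1,\dots,R\}^n,\qquad M=R^n,\qquad\ee=\theta R^{-(n+3)/2}.\]
Each $\sigma\in\{0,1\}^\Lambda$ defines a zonotope in $\sqrt d\,B^d$ with support function
\[F_\sigma(v,y)=\frac1M\sum_{k\in\Lambda}\sigma_k\Big|y-\frac{\langle k,v\rangle}R\Big|,\qquad(v,y)\in\RR^n\times\RR.\]
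Call $\sigma$ \emph{approximable} if this zonotope is within Hausdorff distance $\ee$ of a sum of at most $\theta M$ dilates of members of $\mathcal F$. We will show that for every large $R$ some $\sigma$ is not approximable. Theorem~\ref{t:fixed} then follows by taking the least such $R$ with $\theta R^n\ge N$ and rescaling.

We first pass to a Fourier transform in $y$. Write $\ex(t)=e^{2\pi it}$ and $\ex_k(v)=\ex(\langle k,v\rangle)$. For $v$ in the open positive orthant put $|v|=\sum_iv_i$, and let $I=[1,2]^n$.

An \emph{atom} is a tame seminorm $g$ with $g(0,1)=1$. For an atom, $\frac12\partial_y^2g(v,\cdot)$ is a probability measure on $\RR$. Take its quantile function at $s\in(0,1)$, truncate the value to $[-2|v|,2|v|]$, and multiply by $R$. We denote the result by $\Phi_g(s,v)$. It is tame, and it is positively homogeneous of degree one in $v$. Define
\[Tg(v)=\int_0^1\ex(\Phi_g(s,v))\dint s,\qquad f_\sigma=\frac1M\sum_{k\in\Lambda}\sigma_k\ex_k.\]

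Let $\sigma$ be approximable, and let $G$ be the support function of an approximant. Then $G=G_0+\sum_jw_jg_j$, where $G_0$ does not depend on $y$, the weights $w_j$ are positive, and the $g_j$ are at most $\theta M$ atoms. Evaluation at $(0,1)$ gives
\begin{equation}\label{eq:mass}
\Big|\sum_jw_j-f_\sigma(0)\Big|\le\ee,\qquad\text{so that}\quad\sum_jw_j\le2.
\end{equation}

\begin{lemma}\label{l:transform}
The function $D=\sum_jw_jTg_j-f_\sigma$ satisfies $|D(v)|\le CR^2|v|^2\ee$ for $|v|\ge1$, and $\|D\|_{L^2(I)}\le CR^{3/2}\ee$.
\end{lemma}

\begin{proof}
Fix $\omega$ in the positive orthant with $|\omega|=1$. The function $E(y)=\frac12(G-F_\sigma)(\omega,y)$ is $O(\ee)$ on $[-3,3]$. For $y\ge1$, the function $F_\sigma(\omega,\cdot)$ is affine with slope $f_\sigma(0)$. By convexity, the slope of $G(\omega,\cdot)$ at $2$ is at least $G(\omega,2)-G(\omega,1)\ge f_\sigma(0)-C\ee$, while its slope at infinity is at most $f_\sigma(0)+\ee$. The same reasoning applies for negative $y$. Thus $\partial_y^2G(\omega,\cdot)$ has mass $O(\ee)$ outside $[-2,2]$.

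Let $\chi$ be a fixed smooth cutoff that equals $1$ on $[-2,2]$ and is supported in $(-3,3)$. Homogeneity and integration by parts give
\[D(t\omega)=\int\big(\chi(y)\ex(Rty)\big)''E(y)\dint y+O(\ee).\]
This implies the first bound. For $t\in[n,2n]$, the integral is a combination, with coefficients $O(R^2)$, of the Fourier transforms of $\chi E$, $\chi'E$ and $\chi''E$ at frequency $Rt$. Plancherel's theorem gives $\int_n^{2n}|D(t\omega)|^2\dint t\le CR^3\ee^2$. Integration over $\omega$ proves the second bound.
\end{proof}

We now fix the parameters
\[Q=\lfloor R^{1/(8n+16)}\rfloor,\qquad\zeta=R^{-1/16},\qquad\eta=(\log R)^{-4}.\]
Call $s\in(0,1)$ \emph{good} for an atom $g$ if $\Phi_g(s,p)$ is within $\zeta$ of an integer for every $p\in\{1,\dots,Q^2\}^n$. Let $b(g)$ be the measure of the set of $s$ that are not good. At integer points we have $f_\sigma(p)=f_\sigma(0)$. Summing over these $p$, Lemma~\ref{l:transform} and \eqref{eq:mass} therefore give
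\[\sum_p\sum_jw_j\int_0^1\big(1-\cos2\pi\Phi_{g_j}(s,p)\big)\dint s\le CQ^{2n+4}R^2\ee\le CR^{-1/4},\]
where we used $n\ge2$. Since $1-\cos2\pi t\ge8\operatorname{dist}(t,\ZZ)^2$, we conclude that for large $R$,
\begin{equation}\label{eq:good}
\sum_jw_jb(g_j)\le CR^{-1/8}\le\eta.
\end{equation}

\subsection{Rigidity of the Summands}\label{sec:rigid}

Put $r=32(n+2)+1$, so that $Q^{r-1}\ge R^3$ for large $R$, and put $L=(r!)^n$.

\begin{lemma}\label{l:rigid}
Let $s$ be good for an atom $g$, and let $\Phi=\Phi_g(s,\cdot)$. For all $v\in I$ outside a set of measure $C\eta$, the gradient $\nabla\Phi(v)$ exists and is within $C\zeta$ of $L^{-1}\ZZ^n$.
\end{lemma}

\begin{proof}
If $f$ is tame on $I$ and $A>0$, the set where $|f|\le A$ and $|\partial_if|>A/\eta$ has measure $O(\eta)$. This is because $f$ has $O(1)$ intervals of monotonicity on each line in direction $i$. We start from $|\Phi|\le4nR$ and apply this observation to successive derivatives. Off a set of measure $C\eta$, all derivatives of $\Phi$ of order at most $r$ are then bounded by $4nR\eta^{-r}<R^2$.

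The set of points near which $\Phi$ is $C^r$, with all these derivatives less than $R^2$ in absolute value, is tame. By (S2), it contains the ball of radius $\eta$ around $v$ for all $v\in I$ outside a set of measure $C\eta$. Fix such a $v$, and let $p=\lfloor Qv\rfloor$ coordinatewise.

Let $t_0=\lceil3\log_2R\rceil+1$ and $t\in\{1,\dots,t_0\}$. For large $R$, the cube $tp+[0,r]^n$ lies in $[1,Q^2]^n$ and in the dilate by $tQ$ of the ball around $v$. By homogeneity, the derivatives of order $r$ on this cube are at most $R^2Q^{1-r}\le1/R$. With $c_\alpha=\partial^\alpha\Phi(p)/\alpha!$, we thus have
\[\Phi(tp+x)=\sum_{|\alpha|<r}t^{1-|\alpha|}c_\alpha x^\alpha+O(1/R),\qquad x\in[0,r]^n.\]
Since $s$ is good, the polynomial on the right is within $C\zeta$ of an integer at each point of $\{0,\dots,r\}^n$. By Newton interpolation, $L$ times any of its coefficients is a fixed integer combination of these values. Hence $Lt^{1-|\alpha|}c_\alpha$ is within $C\zeta$ of an integer.

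Let $2\le|\alpha|<r$, and let $a$ be the integer nearest to $Lc_\alpha$, so that $|a|\le LR^2+1$. For each $t\le t_0$, the rational number $a/t^{|\alpha|-1}$ is within $C\zeta<t_0^{-r}$ of an integer, so it is an integer. Thus $a$ is divisible by $\operatorname{lcm}(1,\dots,t_0)$, which is at least $2^{t_0-1}\ge R^3$ by \cite{Nai}. It follows that $a=0$ and $c_\alpha=O(\zeta)$.

Taylor's formula for the gradient now gives $\nabla\Phi(v)=\nabla\Phi(Qv)=\nabla\Phi(p)+O(\zeta)$. The case $|\alpha|=1$ shows that $\nabla\Phi(p)$ is within $C\zeta$ of $L^{-1}\ZZ^n$.
\end{proof}

We next show that only boundedly many lattice points matter for each atom.

\begin{lemma}\label{l:structure}
There is a class $\mathcal J\ni0$ of functions $I\to[0,1]$, with $\rho$-nets in $L^2(I)$ of size $(2/\rho)^C$ for $0<\rho\le1$, such that the following holds. For every atom $g$ there are a set $S\subset L^{-1}\ZZ^n$ with $|S|\le C$ and functions $J_k\in\mathcal J$ with
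\[\Big\|Tg-\sum_{k\in S}\ex_kJ_k\Big\|_{L^2(I)}^2\le C(\eta+b(g)).\]
\end{lemma}

\begin{proof}
Put $\psi=\eta+b(g)$. Let $\nu$ be the law of the tame function $L\,\partial\Phi_g/\partial v_i$ on $(0,1)\times I$, which we set to zero where the derivative does not exist. By Lemma~\ref{l:rigid}, all but $C\psi$ of the mass of $\nu$ lies within $C\zeta$ of $\ZZ$. If an integer $a$ has distance greater than $1$ from the $O(1)$ exceptional points in (S4), monotonicity of the density gives
\[\nu[a-\tfrac14,a+\tfrac14]\le\nu[a-\tfrac34,a-\tfrac14]+\nu[a+\tfrac14,a+\tfrac34].\]
The right side sums over all such $a$ to at most $C\psi$.

Applying this to each coordinate $i$, we find $S\subset L^{-1}\ZZ^n$ with $|S|\le C$ such that $\nabla_v\Phi_g$ is within $C\zeta$ of $S$ off a set of measure $C\psi$. The sets
\[E_k=\{(s,v)\in(0,1)\times I:\|\nabla_v\Phi_g(s,v)-k\|_\infty<1/(2L)\},\qquad k\in S,\]
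are tame and disjoint. Off the exceptional set, Euler's identity $\Phi_g=\langle\nabla_v\Phi_g,v\rangle$ shows that $\ex(\Phi_g)=\sum_{k\in S}\mathbf 1_{E_k}\ex_k+O(\zeta)$. On the exceptional set the difference is at most $2$. Integrating in $s$ gives the estimate with $J_k(v)=\int_0^1\mathbf 1_{E_k}(s,v)\dint s$.

Let $\mathcal J$ consist of zero and all functions obtained in this way. The bound on its nets follows from (S3), since integration in $s$ does not increase $L^2$ distances.
\end{proof}

\subsection{Counting the Approximants}\label{sec:count}

We recall Maurey's argument. Let $E$ be a finite subset of a Euclidean space, and let $x=\sum_i\lambda_ix_i$ with $x_i\in E$, $\lambda_i\ge0$ and $\sum_i\lambda_i\le A$. Average $t$ independent vectors that equal $Ax_i$ with probability $\lambda_i/A$ and vanish otherwise. Computing the variance shows that $x$ is within
\begin{equation}\label{eq:maurey}
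\Big(\frac At\sum_i\lambda_i\|x_i\|_2^2\Big)^{1/2}
\end{equation}
of a set of at most $\binom{|E|+t}{t}$ points that depends only on $E$, $A$ and $t$.

\begin{proof}[Proof of Theorem~\ref{t:fixed} for $d\ge3$]
Let $P:L^2(I)\to\mathbb C^\Lambda$ be the contraction that records the Fourier coefficients indexed by $\Lambda$, and put
\[\cA=\{P(\ex_kJ):k\in L^{-1}\ZZ^n,\ J\in\mathcal J\}.\]
For fixed $J$, Parseval's identity on each coset of $\ZZ^n$ gives $\sum_k\|P(\ex_kJ)\|_2^2\le L^nM$. Hence at most $CM/\rho^2$ of these vectors have norm greater than $\rho/2$. Together with the nets of $\mathcal J$, this shows that for each $l\ge1$ the set $\cA$ has a $2^{-l}$-net $\cA_l$ of size at most $2^{Cl}M$. The linear dependence on $M$ in this bound is what removes the logarithm.

Let $\sigma$ be approximable, and put $z=M\sum_jw_jP(Tg_j)$. Since $MPf_\sigma=\sigma$, Lemma~\ref{l:transform} gives
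\begin{equation}\label{eq:zsigma}
\|z-\sigma\|_2\le C\theta\sqrt M.
\end{equation}
By Lemma~\ref{l:structure}, \eqref{eq:mass} and \eqref{eq:good},
\[z=M\sum_jw_j\Big(r_j+\sum_{k\in S_j}a_{jk}\Big),\qquad a_{jk}\in\cA,\quad|S_j|\le C,\quad\sum_jw_j\|r_j\|_2^2\le C\eta.\]
Apply (S3) to the functions $\Phi_g/(4nR)$ and use the nets of $\cA$. This shows that the set of all possible remainders $r_j$, over all atoms, has a $(1/M)$-net $E_*$ of size at most $R^C$.

Let $l_0$ be a large constant and $l_1=\lfloor\log_2M\rfloor$. Fix nearest point maps $\pi_l:\cA\to\cA_l$, and set $E_l=\{a-\pi_la:a\in\cA_{l+1}\}$. The elements of $E_l$ have norm at most $2^{-l}$. Round each $r_j$ to $E_*$, and round each $a_{jk}$ successively to $\cA_{l_1},\cA_{l_1-1},\dots,\cA_{l_0}$. We obtain
\[z=z_0+Mx_*+M\sum_{l_0\le l<l_1}x_l+O(1).\]
Here $z_0$ lies in the real span of at most $C\theta M$ elements of $\cA_{l_0}$. The vectors $x_*$ and $x_l$ are nonnegative combinations of elements of $E_*$ and $E_l$, with total weight at most $C$.

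We apply \eqref{eq:maurey} to these vectors.
\begin{itemize}
\item For $Mx_l$ take $t=\lceil2^{-l}M\rceil$. The error is at most $C2^{-l/2}\sqrt M$, and there are at most $\exp(Cl2^{-l}M)$ approximating points.
\item For $Mx_*$ take $t=\lceil M/\log^2R\rceil$. The error is at most $C\sqrt M/\log R$, and there are at most $\exp(CM/\log R)$ approximating points.
\end{itemize}
If $l_0$ is a large enough constant and $R$ is large, then $z-z_0$ is within $\sqrt M/20$ of a set $X$ that does not depend on $\sigma$ and has at most $2^{M/10}$ points.

Now choose $\theta$ small in terms of $l_0$. By \eqref{eq:zsigma}, $\sigma$ is within $\sqrt M/10$ of an affine space $x+V$, where $x\in X$ and $V$ is spanned by at most $C\theta M$ elements of $\cA_{l_0}$. As $|\cA_{l_0}|\le2^{Cl_0}M$, there are at most $2^{M/10}$ choices of $V$. The points of $x+V$ of norm at most $2\sqrt M$ have a $(\sqrt M/10)$-net of size at most $41^{C\theta M}\le2^{M/10}$.

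All approximable $\sigma$ therefore lie in $2^{3M/10}$ balls of radius $\sqrt M/5$. Two points of $\{0,1\}^\Lambda$ in the same ball differ in at most $4M/25$ coordinates. By the entropy bound for Hamming balls, each ball contains at most $2^{0.64M}$ such points. Hence at most $2^{0.94M}<2^M$ vectors $\sigma$ are approximable.
\end{proof}

\section{Optimality in High Dimension}\label{sec:high}

In this section we prove \eqref{eq:lower2}. The only property of an $m$-operatope that we use is that its summands have dimension at most $m^2$. Section~\ref{sec:hyper} builds a zonotope from a hypergraph, together with a linear functional that detects a prescribed set of its edges. Section~\ref{sec:detect} shows that a summand of bounded dimension can account for only boundedly many edges.

\begin{theorem}\label{t:high}
For $r\ge1$ and $\gamma>0$ there is $c>0$ such that the following holds whenever $0<\ee\le\frac12$ and $d\ge\ee^{-\gamma}$. There is a symmetric zonotope $Z\subset\RR^d$ for which
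\[(1-\ee)Z\subseteq K_1+\dots+K_N\subseteq(1+\ee)Z,\]
with symmetric convex bodies $K_j$ of dimension at most $r$, implies $N\ge cd\,\ee^{-2}$. In particular, \eqref{eq:lower2} holds.
\end{theorem}

\subsection{A Hypergraph and a Test Functional}\label{sec:hyper}

Constants in this section depend only on $r$ and $\gamma$. Fix an integer $k\ge2$ with $2/(k-1)\le\gamma$, and put $\ell=4k^2+2$. Let $p>\ell$ be a prime with $\ell p\le d$, and put $\Delta=p^{k-1}$.

Place $\lfloor d/(\ell p)\rfloor$ disjoint copies of $\{1,\dots,\ell\}\times\mathbb F_p$ in the vertex set $\{1,\dots,d\}$. In each copy, every polynomial $\varphi$ over $\mathbb F_p$ of degree less than $k$ defines an edge $e=(e_1,\dots,e_\ell)$ with $e_i=(i,\varphi(i))$. The set $E$ of edges has size at least $d\Delta/(2\ell)$. A vertex lies in at most $\Delta$ edges, two vertices lie in at most $\Delta/p$ edges, and $k$ vertices lie in at most one edge. The last fact has the following consequence.
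\begin{itemize}
\item[(P)] In any set of at most $2k$ edges, each edge has at least $2k$ vertices in positions $3,\dots,\ell$ that belong to none of the others.
\end{itemize}
Our zonotope $Z$ has support function
\[F(x)=\frac1{|E|}\sum_{e\in E}|x_{e_1}+\dots+x_{e_\ell}|.\]

Fix a subset $E'\subseteq E$. Let $\xi$ be uniform on $\{-1,1\}^d$, and let $Y,Y'$ be standard Gaussian vectors, all independent. With $b_1,\dots,b_d$ the standard basis, define
\[\xi^e=\prod_{i=3}^\ell\xi_{e_i},\qquad S=\Delta^{-1/2}\sum_{e\in E'}\xi^e\,b_{e_2}b_{e_1}^T,\qquad X^\pm=\xi+Y'+(I\pm S)Y.\]
The test functional is $\Psi(g)=\EE g(X^+)-\EE g(X^-)$. Given $\xi$, the vector $X^\pm$ is Gaussian with mean $\xi$ and covariance $\Sigma_0+\Gamma^\pm\succeq I$. Here $\Sigma_0=2I+\Delta^{-1}\sum_{e\in E'}b_{e_2}b_{e_2}^T$ is diagonal with entries in $[2,3]$, and
\[\Gamma^\pm=\pm(S+S^T)+\Delta^{-1}\sum_{\substack{e,f\in E'\\e\ne f,\ e_1=f_1}}\xi^e\xi^f\,b_{e_2}b_{f_2}^T\]
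has mean zero. In particular, each coordinate of $X^\pm$ has second moment at most $4$, so $\EE F(X^\pm)\le C$.

Let $g=h_K$ for a symmetric body $K$ of dimension at most $r$. Write $w$ for the circumradius of $K$ and $\Pi$ for the orthogonal projection onto its span, and put $\theta_a=\|\Pi b_a\|_2$. Then $\theta_a\le1$ and $\sum_a\theta_a^2\le r$. Since $k$ vertices determine an edge, any set $J$ of positions satisfies
\begin{equation}\label{eq:sums}
\sum_{e\in E}\prod_{i\in J}\theta_{e_i}^2\le r^k\quad\text{if }|J|=k,\qquad\sum_{e\in E}\prod_{i\in J}\theta_{e_i}\le r^k\quad\text{if }|J|=2k.
\end{equation}
The second inequality follows from the first by Cauchy--Schwarz.

For $\Sigma\succeq I$, let $g_\Sigma$ be the convolution of $g$ with the centered Gaussian of covariance $\Sigma$. As $g$ is $w$-Lipschitz and depends only on $\Pi x$,
\begin{equation}\label{eq:deriv}
|\partial_{v_1}\cdots\partial_{v_s}g_\Sigma|\le C_s\,w\prod_{i=1}^s\|\Pi v_i\|_2\qquad(s\ge1).
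\end{equation}
For a smooth function $\phi$ and a set $A$ of coordinates, the mean value theorem gives
\begin{equation}\label{eq:walsh}
\Big|\EE\Big[\phi(\xi)\prod_{a\in A}\xi_a\Big]\Big|\le\sup\Big|\Big(\prod_{a\in A}\partial_a\Big)\phi\Big|.
\end{equation}
In particular, the numbers $\mu_e(g)=\EE[\xi^e\,\partial_{e_1}\partial_{e_2}g_{\Sigma_0}(\xi)]$ satisfy
\begin{equation}\label{eq:mu}
|\mu_e(g)|\le Cw\prod_{i=1}^\ell\theta_{e_i}.
\end{equation}

\begin{lemma}\label{l:expansion}
For $g$ as above, $\Psi(g)=2\Delta^{-1/2}\big(\sum_{e\in E'}\mu_e(g)+O(wp^{-1/2})\big)$.
\end{lemma}

\begin{proof}
By (P), the characters $\xi^e$ and $\xi^e\xi^f$, indexed by edges and by unordered pairs of distinct edges, are orthonormal. For given vertices $a,a'$, there are at most $\Delta/p$ edges with $(e_1,e_2)=(a,a')$, and at most $\Delta^2/p$ pairs with $e_2=a$, $f_2=a'$ and $e_1=f_1$. Hence $\EE\langle v,\Gamma^\pm v'\rangle^2\le C/p$ for unit vectors $v,v'$. These are polynomials of bounded degree in $\xi$, and $\Pi$ has rank at most $r$. Hypercontractivity \cite[Theorem 9.21]{OD} therefore gives $\EE\|\Pi\Gamma^\pm\Pi\|_{op}^k\le Cp^{-k/2}$.

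Condition on $\xi$ and use the identity $\frac{\mathrm d}{\mathrm dt}g_{\Sigma_0+t\Gamma}=\frac12\langle\Gamma,\nabla^2\rangle g_{\Sigma_0+t\Gamma}$. Taylor's formula in $t$ and \eqref{eq:deriv} give
\[\EE g(X^\pm)=\sum_{j<k}\frac1{2^jj!}\,\EE\big[\big(\langle\Gamma^\pm,\nabla^2\rangle^jg_{\Sigma_0}\big)(\xi)\big]+O(wp^{-k/2}).\]
Note that $p^{-k/2}=\Delta^{-1/2}p^{-1/2}$. In $\Psi(g)$ the terms with $j=0$ cancel, and those with $j=1$ give the asserted main term.

For $2\le j<k$, expand the $j$th power into products of \emph{linear} factors $\pm2\Delta^{-1/2}\xi^e\partial_{e_1}\partial_{e_2}$ and \emph{quadratic} factors $\Delta^{-1}\xi^e\xi^f\partial_{e_2}\partial_{f_2}$. Only products with an odd number of linear factors survive in $\Psi(g)$. In such a product the number of edges, counted with multiplicity, is odd and lies between $3$ and $2k$. Group the products into $O(1)$ patterns according to the types of the factors and the coincidences among their edges.

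Put $\Theta_e=\sum_{|J|=2k}\prod_{i\in J}\theta_{e_i}$. By (P), \eqref{eq:deriv} and \eqref{eq:walsh}, the contribution of one product is at most $Cw$ times the product of the following weights over its distinct edges:
\begin{itemize}
\item $\Delta^{-t/2}\Theta_e$ if $e$ has odd multiplicity $t$;
\item $\Delta^{-1}\theta_{e_1}^2\theta_{e_2}^2$ if $e$ has even multiplicity and occurs only in linear factors;
\item $\Delta^{-1}\theta_{e_2}^2$ if $e$ has even multiplicity and occurs in a quadratic factor.
\end{itemize}
By \eqref{eq:sums} and the degree bounds, the sums of these weights over $e\in E$ are $O(\Delta^{-t/2})$, $O(1/p)$ and $O(1)$, respectively. The last sum improves to $O(1/p)$ when $e_1$ is prescribed.

If all multiplicities are odd, the pattern contributes $O(w\Delta^{-3/2})$. Otherwise, sum first over one edge of even multiplicity. This gives $O(1/p)$, because in the third case $e_1$ is determined by the other edge of a quadratic factor. Some edge has odd multiplicity, so the remaining sums give $O(\Delta^{-1/2})$. As $\Delta\ge p$, every pattern contributes $O(w\Delta^{-1/2}/p)$.
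\end{proof}

\subsection{Detecting the Missing Edges}\label{sec:detect}

\begin{proof}[Proof of Theorem~\ref{t:high}]
Suppose that $G=\sum_{j=1}^Nh_{K_j}$ satisfies $|G-F|\le\ee F$. Write $w_j$ and $\theta^{(j)}$ for the parameters of $K_j$. Since $K_j$ contains a segment of length $2w_j$, we have $\sum_jw_j\le C\,\EE G(Y)\le C$.

For a small constant $\rho>0$, let $E'$ be the set of edges with $\prod_{i\le k}\theta^{(j)}_{e_i}\le\rho$ for every $j$. By \eqref{eq:sums}, $|E\setminus E'|\le Nr^k/\rho^2$. Assume that
\begin{equation}\label{eq:few}
N\le\rho^2|E|/(2r^k),
\end{equation}
so that $|E'|\ge|E|/2$. As $\ell\ge3k$, the estimates \eqref{eq:sums} and \eqref{eq:mu} give $\sum_{e\in E'}|\mu_e(h_{K_j})|\le C\rho w_j$. By Lemma~\ref{l:expansion},
\[|\Psi(G)|\le C\Delta^{-1/2}(\rho+p^{-1/2}).\]

Next consider a summand $g(x)=|x_{f_1}+\dots+x_{f_\ell}|$ of $F$. By \eqref{eq:mu}, $\mu_e(g)=0$ for $e\ne f$. The function $\partial_{f_1}\partial_{f_2}g_{\Sigma_0}$ is twice a centered Gaussian density, of some variance $s\in[2\ell,3\ell]$, evaluated at $\sum_ix_{f_i}$. Since $4$ divides $\ell-2$, Fourier inversion gives
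\[\mu_f(g)=\frac1\pi\int_\RR(\cos t)^2(\sin t)^{\ell-2}e^{-st^2/2}\dint t\ge c.\]
Averaging Lemma~\ref{l:expansion} over $f\in E$, we obtain $\Psi(F)\ge\Delta^{-1/2}(c-Cp^{-1/2})$.

On the other hand, $|\Psi(F)-\Psi(G)|\le\ee(\EE F(X^+)+\EE F(X^-))\le C\ee$. Fix $\rho$ small enough. Then there are constants $p_0>\ell$ and $c_0>0$ such that \eqref{eq:few} and $p\ge p_0$ imply $\ee\ge c_0\Delta^{-1/2}$.

It remains to choose $p$. Put $p_*=(c_1\ee^{-2})^{1/(k-1)}$ with a constant $0<c_1<\min\{c_0^2,\ell^{1-k}\}$, so that $\ell p_*\le\ee^{-\gamma}\le d$. If $p_*\ge2p_0$, take a prime $p\in[p_*/2,p_*]$. Then $\ee<c_0\Delta^{-1/2}$, so \eqref{eq:few} fails and $N\ge cd\Delta\ge cd\,\ee^{-2}$. If $p_*<2p_0$, then $\ee$ is bounded below by a constant. In that case we let $Z$ be the cube, for which $N\ge d/r$ by counting dimensions.
\end{proof}

\section{Discussion and Future Work}\label{sec:discussion}

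For each fixed $m$, the number of summands needed to approximate an $m$-operanoid has worst-case order $d\,\ee^{-2(d-1)/(d+2)}$, both in fixed dimension and when $1/\ee$ is polynomial in $d$. In these regimes zonoids are already as hard as general Minkowski sums, and allowing matrix summands gains only a constant factor. Three questions remain open.

\paragraph{\bf Intermediate dimensions} What is the order of $\cN(m,d,\ee)$ when $d\to\infty$ and $d=\ee^{-o(1)}$? Our lower bounds do not show that \eqref{eq:main} is sharp up to a constant there. For $m=1$ and $d\ge C\log(1/\ee)$, it is sharp up to logarithmic factors by \cite{LiLower}.

\paragraph{\bf Dependence on the matrix size} The constants in \eqref{eq:lower1} and \eqref{eq:lower2} must depend on $m$. An $m$-operatope with $N$ summands is an $mN$-operatope with one summand, so compactness of the Banach--Mazur compactum gives $\cN(m,d,\ee)=1$ once $m$ is large in terms of $d$ and $\ee$. How large must $m$ be?

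\paragraph{\bf Algorithms} The proof of Theorem~\ref{t:upper} uses a fixed point and coverings of size exponential in $d$. Can weights achieving the same bound be computed in time polynomial in $d$, $m$, $1/\ee$ and the number of given summands?

\end{document}
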